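# An area proof of the bending measure conjecture for cusped quasifuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a non-Fuchsian quasifuchsian group with a cusp is determined by its two bending measures. This includes Series' theorem for once-punctured tori. With the cusp at infinity, the difference of two limit curves is a closed loop. Equality of the upper bending measures makes its signed area nonnegative, and equality of the lower ones makes it nonpositive. The case of equality gives the theorem.

## 1. Introduction

Let Σ be an oriented hyperbolic surface of finite area with at least one puncture. Let ρ₀ be its Fuchsian representation, acting on the upper half-plane U ⊂ ℂ. A *quasifuchsian representation* is a representation ρ = wρ₀w⁻¹ into PSL(2,ℂ), where w is a quasiconformal homeomorphism of the sphere. Its limit set Λ = w(ℝ∪{∞}) bounds two domains, Ω⁺ = w(U) and Ω⁻.

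If ρ is not Fuchsian, the hyperbolic convex hull of Λ has two boundary components ∂C⁺ and ∂C⁻, facing Ω⁺ and Ω⁻. They are bent along measured laminations β⁺(ρ) and β⁻(ρ) on Σ.

**Theorem.** *Let ρ and ρ′ be non-Fuchsian quasifuchsian representations of π₁Σ. If β⁺(ρ) = β⁺(ρ′) and β⁻(ρ) = β⁻(ρ′), then ρ and ρ′ are conjugate in PSL(2,ℂ).*

Fuchsian groups must be excluded, since they all have zero bending.

### Previous results

Thurston conjectured that bending measures determine the group. Bonahon and Otal [BO] characterised the measures that occur. They also proved uniqueness for measures supported on closed curves, using the rigidity of cone manifolds. Bonahon [Bo] proved uniqueness near the Fuchsian locus. I know of three proofs that cover all quasifuchsian once-punctured torus groups.

* Series [Se] gave the first. It uses [BO], the pleating coordinates and limit pleating theorem of Keen and Series [KS], the Jacobian theorem of Choi and Series [CS], and the structure of real-analytic curves.
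* Guéritaud [Gu] reproved it by constructing infinite ideal triangulations of convex cores through volume maximisation.
* Dular and Schlenker [DS] proved the conjecture for convex cocompact manifolds. Dular [Du] extended this in 2026 to geometrically finite manifolds, and his Corollary C contains the theorem above. This route uses rigidity for smooth convex boundaries, properness of the bending map, real-analyticity of its fibres, and the topology of limits of homeomorphisms.

### What is new

The proof is new; the statement is not. We compare the two given groups directly, by an area inequality (Proposition 4) that comes from one calculation with circular arcs (Lemma 1). No earlier rigidity theorem, compactness theorem for Kleinian groups, or property of the deformation space is used. Rational and irrational laminations are treated together.

There are two outside inputs, both classical and both stated in §3. One is the description of a convex hull boundary as a bent plane. The other is the existence and continuity of signed area for curves as rough as quasicircles. The proof does need a cusp.

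The area of a difference of two curves is the quadratic form behind Minkowski's mixed area. Comparing two configurations disc by disc is suggested by the fixed-point index method of He and Schramm [HS]; see [Mi] for overlapping discs. Averaging the angles of two configurations is in the spirit of Rivin [Ri].

## 2. An area inequality for circular arcs

For a path z: [a,b] → ℂ, let A(z) be the signed area enclosed by z and the chord that closes it:

$$A(z)=\tfrac12\operatorname{Im}\Big(\int_a^b\bar z\,dz+\overline{z(b)}\,z(a)\Big).$$

It is unchanged by translation and by increasing reparametrisation, and it changes sign under complex conjugation. If a subpath is replaced by another with the same endpoints, A(z) changes by the difference of their areas.

An *arc* is a path γ(t) = c + re^{iφ(t)}, where φ is continuous and increases by a total of 2α ∈ (0,2π). We call α its *half-angle*. It is also the angle between the arc and its chord. The area of the arc is r²S(α), where

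$$S(\alpha)=\alpha-\sin\alpha\cos\alpha=2\int_0^\alpha\sin^2x\,dx .$$

To *bend* an arc by θ > 0 is to replace it by an arc with the same endpoints, the same parameter interval, and half-angle α+θ. This is allowed only if α+θ < π. A straight segment can be bent in the same way, with α = 0.

Consider two arcs γ, γ′ on the same parameter interval. Primes always refer to the second of two objects and never denote derivatives. Put σ = (α+α′)/2 and χ = (φ+φ′)/2, and let ω be the angle between the two oriented chords. Define

$$E=(r-r')^2S(\sigma)+rr'\int\big(1-\cos(\varphi-\varphi')\big)\,d\chi,$$

$$\Phi=r^2\big(S(\alpha)-S(\sigma)\big)+r'^2\big(S(\alpha')-S(\sigma)\big)-rr'\sin2\sigma\,(1-\cos\omega).$$

**Lemma 1.** *We have A(γ−γ′) = E + Φ. Moreover, Φ does not decrease when both arcs are bent by the same angle.*

*Proof.* Translate both centres to 0. Let φ run from ψ−α to ψ+α, and φ′ from ψ′−α′ to ψ′+α′, so that cos ω = cos(ψ−ψ′). Expanding the definition of A gives

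$$A(\gamma-\gamma')=r^2S(\alpha)+r'^2S(\alpha')-rr'\Big(\int\cos(\varphi-\varphi')\,d\chi-\sin2\sigma\cos\omega\Big).$$

This equals E + Φ, because ∫dχ = 2σ and 2S(σ) = 2σ − sin 2σ.

Bending both arcs by the same angle preserves ω, the differences σ−α and σ−α′, and the half-chords ℓ = r sin α and ℓ′ = r′ sin α′. The first term of Φ is

$$-2\ell^2\int_0^{\sigma-\alpha}\Big(\frac{\sin(\alpha+x)}{\sin\alpha}\Big)^2dx .$$

Its derivative under bending is

$$\frac{4\ell^2}{\sin^3\alpha}\int_0^{\sigma-\alpha}\sin(\alpha+x)\sin x\,dx .$$

This is nonnegative for either sign of σ−α, since α+x ∈ (0,π) and sin x has the sign of σ−α. The second term is treated in the same way. The third term is −ℓℓ′(cot α + cot α′)(1−cos ω), which is nondecreasing because cot decreases on (0,π). ∎

Let T and T′ be nondegenerate triangles with labelled vertices and circumradii R and R′. Let T̂ be the triangle inscribed in the unit circle whose angles are the averages of the corresponding angles of T and T′. Put

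$$\Delta(T,T')=(R-R')^2\operatorname{area}(\hat T).$$

This is a continuous nonnegative function of the six vertices, and it vanishes only if R = R′.

**Lemma 2.** *Let 𝒥₁,…,𝒥_N be finite families of closed subintervals of [0,1]. Suppose that the members of each family have disjoint interiors, and that each member of 𝒥_{k+1} lies in a member of 𝒥_k.*

*Start with two increasing parametrisations of the segment [0,1]. At stage k = 1,…,N, bend the parts of both paths over each J ∈ 𝒥_k by the same angle. Assume all these bendings are allowed. Then the final paths z, z′ satisfy A(z−z′) ≥ 0.*

*Suppose also that t₁ < t₂ < t₃ lie in one member of some 𝒥_k, and that none of them is interior to a member of 𝒥_{k+1}, where 𝒥_{N+1} = ∅. Then*

$$A(z-z')\ge\Delta\big((z(t_i))_i,\,(z'(t_i))_i\big).$$

*Proof.* For J ∈ 𝒥_k and a subinterval I ⊂ J, let E_k(I) be the value of E for the two arcs over I just after stage k.

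Initially the difference of the paths is real, so all its subpaths have area zero. Each pair of arcs created at stage 1 has α = α′ and ω = 0, hence Φ = 0. So stage 1 adds E₁(J) to the area for each J ∈ 𝒥₁. By Lemma 1, stage k+1 adds at least E_{k+1}(I) − E_k(I) for each I ∈ 𝒥_{k+1}. Summing,

$$A(z-z')\ \ge\ \sum_{k=1}^N\ \sum_{J\in\mathcal J_k}\Big(E_k(J)-\sum_{I\in\mathcal J_{k+1},\ I\subset J}E_k(I)\Big).$$

Consider one bracket, and let r, r′, χ belong to the two arcs over J just after stage k. The integral terms of E contribute a nonnegative amount, since the intervals I have disjoint interiors.

The other terms contribute (r−r′)² times the area of the following region. Take the segment of the unit disc cut off by the arc e^{iχ(J)}, and remove the segments cut off by the subarcs e^{iχ(I)}. Thus every bracket is nonnegative.

For the member J containing the tᵢ, this region is convex and contains the triangle with vertices e^{iχ(tᵢ)}. By the inscribed angle theorem, that triangle is T̂ for the two triples at stage k. Their circumradii are r and r′, and later stages do not move them. ∎

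## 3. Classical facts about the limit curve

Fix an element τ ∈ π₁Σ that goes once around a puncture. Conjugate ρ₀, ρ and ρ′ so that τ acts as z ↦ z+1. Then w(z+1) = w(z)+1, so Λ∖{∞} is a periodic curve with Ω⁺ on its left. Let H⁺ and H⁻ be the maximum and minimum of Im z on this curve. Then

$$P^+=\{\operatorname{Im}z>H^+\}\subset\Omega^+,\qquad P^-=\{\operatorname{Im}z<H^-\}\subset\Omega^- .$$

The width W = H⁺ − H⁻ is positive because ρ is not Fuchsian.

### 3.1. Signed area

For a path z, let V_p(z) be the supremum of ∑|z(t_{j+1}) − z(t_j)|^p over all partitions of its parameter interval. We use Young's theorem ([Yo]; see also [FV, Ch. 6]).

> **(Y)** Let 1 ≤ p < 2. If z is continuous and V_p(z) < ∞, then the Riemann–Stieltjes integral defining A(z) exists. If continuous paths z_n converge uniformly to z with V_p(z_n) bounded, then A(z_n) → A(z).

This applies to compact subarcs of Λ∖{∞}. Indeed, Bojarski's theorem says that the derivative Dw of a quasiconformal map is locally in L^q for some q > 2 [AIM, Ch. 5]. Morrey's inequality then gives

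$$|w(b)-w(a)|\le C\,(b-a)^{1-2/q}\,\|Dw\|_{L^q(D_{ab})},$$

where D_{ab} is the disc with diameter [a,b] ⊂ ℝ. For the intervals of a partition these discs are disjoint. So Hölder's inequality bounds V_p with p = q/(q−1) < 2. Fix one p < 2 that works for both w and w′.

The function w − w′ has period 1 on ℝ, so it traces a closed loop. We study its area,

$$\mathcal A(\rho,\rho')=A\big((w-w')|_{[0,1]}\big).$$

This does not depend on the base point of the loop. It is also unchanged if either group is conjugated by a translation.

### 3.2. The convex hull boundary as a bent plane

The facts in this subsection are standard. See [Th, Ch. 8], [EM, Chs. 1 and 3] and [KT].

The surface ∂C⁺ is intrinsically a hyperbolic plane. The support of the lifted bending measure β cuts it into totally geodesic *faces*. Each face is the convex hull of ∂D ∩ Λ for a round disc D ⊂ Ω⁺, which we call the *disc of the face*. Each face has at least three ideal vertices.

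Translate so that H⁺ = 0 and 0 ∈ Λ. Then P⁺ = U is the disc of a face F₀, which lies in the vertical plane over ℝ. The ideal vertices of F₀ include ℤ∪{∞}, so F₀ contains a horodisc at ∞. Since Λ is periodic and contains ∞, U is the only unbounded round disc in Ω⁺ with a finite point of Λ on its boundary.

Unbend ∂C⁺ onto the vertical plane over ℝ, keeping F₀ fixed. The inverse map extends to an equivariant homeomorphism

$$\xi:\mathbb R\cup\{\infty\}\to\Lambda,\qquad \xi(t+1)=\xi(t)+1,$$

which fixes Λ ∩ ℝ pointwise.

Each leaf of the bending lamination now has both ends in some [k,k+1]. We identify a *leaf* with the closed interval J between its ends. By periodicity we consider only leaves in [0,1]. Two leaves are nested or have disjoint interiors. For each ε > 0, the leaves of length |J| ≥ ε form a compact set of finite β-measure. Define the *depth* of a leaf by

$$d(J)=\beta\{K:K\supseteq J\}.$$

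Let exp(θX_J) be the elliptic Möbius map that fixes the ends of J = [a,b] and turns J downwards through the angle θ. Its generator X_J ∈ 𝔰𝔩(2,ℂ) is the vector field i(z−a)(z−b)/(b−a).

The vertical geodesic from ∞ to t ∈ [0,1] crosses the leaves that have t in their interior, from larger to smaller. Let M(t) ∈ [0,∞] be their total measure. Let J(t,s) be the leaf being crossed when the accumulated measure reaches s > 0. Precisely, it is the largest of these leaves with depth at least s, if there is one. The *bending cocycle* along this geodesic is the ordered product of the rotations about the leaves crossed. In other words, it is the solution of

$$\partial_sB(t,s)=B(t,s)\,X_{J(t,s)},\qquad B(t,0)=1. \tag{1}$$

Bending the plane by β gives back ∂C⁺ together with its support planes. We use this in the following form.

> **(B1)** If t is interior to a leaf J and d(J) − β({J}) ≤ s ≤ d(J), then B(t,s) maps U onto a round disc in Ω⁺ and agrees with ξ at the ends of J. In particular this holds for J = J(t,s).
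>
> **(B2)** If the leaves with t in their interior have lengths bounded away from 0, then ξ(t) = B(t,M(t))(t).

## 4. The area inequality for limit curves

**Lemma 3.** *In the situation of (B1), B(t,s)(J) is a segment or a circular arc contained in the Euclidean convex hull of ξ(J).*

*Proof.* Write B = B(t,s), D = B(U) and J = [a,b]. If D is unbounded, then D = U. In that case ξ(a) and ξ(b) are real, so they equal a and b, and B(J) = J.

If D is bounded, the chord from ξ(a) to ξ(b) is a crosscut of Ω⁺. Since Ω⁺ lies to the left of ξ, the component on the right of this crosscut is the bounded Jordan domain enclosed by the chord and ξ(J). This domain lies in the convex hull of ξ(J), and it contains the part of D on the right of the chord. That part of D is bounded by the chord and the counterclockwise arc B(J). ∎

The map f = w′w⁻¹: Λ → Λ′ conjugates ρ to ρ′. The equality β⁺(ρ) = β⁺(ρ′) means that f, acting on endpoints, carries the leaves and bending measure of ∂C⁺ to those of ∂C′⁺. In that case f also matches their faces. It matches F₀ with F₀′, because these are the only faces with ∞ as an ideal vertex.

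**Proposition 4.** *If β⁺(ρ) = β⁺(ρ′), then 𝒜(ρ,ρ′) ≥ 0. If moreover 𝒜(ρ,ρ′) = 0, then the discs of corresponding faces of ∂C⁺ and ∂C′⁺ have equal Euclidean radii, a half-plane having radius ∞.*

*Proof.* Normalise both groups as in §3.2. Since f matches F₀ with F₀′, we may arrange that f(0) = 0. Then h = ξ′⁻¹fξ is an increasing homeomorphism of [0,1] carrying β to β′, and

$$\mathcal A(\rho,\rho')=A(\xi-\xi'\circ h).$$

We approximate ξ in two steps by the paths of Lemma 2.

*Step 1: discard the short leaves.* Fix ε > 0. Call a leaf *long* if |J| > ε, and *short* otherwise. Let M_ε(t) be the measure of the long leaves with t in their interior, and put

$$\xi_\varepsilon(t)=B(t,M_\varepsilon(t))(t).$$

Every short leaf lies in a maximal short leaf, and the maximal short leaves K₁, K₂, … have disjoint interiors. Outside these interiors ξ_ε = ξ, by (B2).

For t interior to K_j, the long leaves crossed are exactly the leaves that strictly contain K_j. So on K_j the path ξ_ε is a single Möbius map, of the kind described in (B1). By Lemma 3, ξ_ε(K_j) is an arc or segment in the convex hull of ξ(K_j). Hence ξ_ε → ξ uniformly as ε → 0, and ξ_ε(K_j) has length at most π diam ξ(K_j).

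Given a partition of [0,1], add the ends of each K_j that has a partition point in its interior. This cuts each step into at most three. Each new step either lies in one K_j or has both ends at points where ξ_ε = ξ. Since ∑(diam ξ(K_j))^p ≤ V_p(ξ), we obtain

$$V_p(\xi_\varepsilon)\le3^{p-1}(1+\pi^p)\,V_p(\xi).$$

*Step 2: bend in steps of 1/n.* Keep ε fixed. For k ≥ 1, let 𝒥_k consist of the long leaves that are maximal among the leaves of depth at least k/n. Each family has disjoint interiors and is therefore finite. The families are nested as in Lemma 2. They are empty for large k, because the long leaves have finite total measure.

Given t, let J₁ ⊇ … ⊇ J_m be the members of 𝒥₁, 𝒥₂, … that have t in their interior. Then J_k = J(t,k/n) and m/n ≤ M_ε(t) ≤ (m+1)/n. Put

$$\xi_{\varepsilon,n}(t)=\exp(X_{J_1}/n)\cdots\exp(X_{J_m}/n)(t).$$

This path is continuous and piecewise Möbius. The product is B_n(t,m/n), where B_n solves (1) with J(t,s) replaced by J(t,⌈ns⌉/n).

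The ends of J(t,s) are monotone in s. On long leaves, X_J is a bounded Lipschitz function of the ends of J. So the coefficients of the two differential equations differ by O(1/n) in L¹(0,m/n). Gronwall's inequality gives

$$B_n(t,s)=B(t,s)+O(1/n)\qquad(0\le s\le m/n),$$

uniformly in t and s, with all these matrices in one compact subset of SL(2,ℂ).

By Lemma 3, the points B(t,s)(t) lie in the convex hull of ξ([0,1]). So for large n, all the points B_n(t,s)(t) lie in a fixed bounded subset of ℂ. It follows that ξ_{ε,n} → ξ_ε uniformly as n → ∞, with bounded derivatives and hence bounded lengths.

The k-th factor in the product turns the arc over J_k through the angle 1/n about its endpoints. The half-angle never reaches π during this motion, since the arc would then pass through ∞. So ξ_{ε,n} is obtained from the segment [0,1] by allowed bendings over 𝒥₁, 𝒥₂, ….

*Step 3: compare.* Construct ξ′_ε and ξ′_{ε,n} in the same way, but call the leaf h(J) long exactly when J is long. Steps 1 and 2 still apply, because h and h⁻¹ are uniformly continuous. Since h preserves depth, the resulting families are h(𝒥_k). Thus Lemma 2 applies to z = ξ_{ε,n} and z′ = ξ′_{ε,n}∘h for large n. Using (Y) twice,

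$$\mathcal A(\rho,\rho')=\lim_{\varepsilon\to0}\ \lim_{n\to\infty}A\big(\xi_{\varepsilon,n}-\xi'_{\varepsilon,n}\circ h\big)\ \ge\ 0 .$$

Now let F ≠ F₀ be a face. By periodicity we may assume that, after unbending, it has ideal vertices t₁ < t₂ < t₃ in [0,1]. No leaf crosses F, so a leaf with one tᵢ in its interior contains all three. The leaves containing all three are those that separate F from F₀. They have positive total measure, because F and F₀ are not coplanar.

Hence, for ε < t₃ − t₁ and large n, some member of 𝒥₁ contains all three points. Apply the second part of Lemma 2 at the last k for which a member of 𝒥_k contains them, and pass to the limit:

$$\mathcal A(\rho,\rho')\ \ge\ \Delta\big((\xi(t_i))_i,\,(f\xi(t_i))_i\big).$$

The limiting triangles are inscribed in the bounded discs of F and of the corresponding face F′. In particular they are nondegenerate, which justifies the limit. If 𝒜(ρ,ρ′) = 0, these two discs therefore have equal radii. The discs of F₀ and F₀′ are both half-planes. ∎

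## 5. Proof of the theorem

Proposition 4 gives 𝒜(ρ,ρ′) ≥ 0. Reflecting both groups in the real axis exchanges the upper and lower boundaries and changes the sign of 𝒜. Since β⁻(ρ) = β⁻(ρ′), the proposition also gives −𝒜(ρ,ρ′) ≥ 0. So 𝒜(ρ,ρ′) = 0, and corresponding faces on both sides have discs of equal radii.

In particular, for every g ∈ π₁Σ, the discs ρ(g)⁻¹P⁺ and ρ′(g)⁻¹P′⁺ have equal radii. The same holds for ρ(g)⁻¹P⁻ and ρ′(g)⁻¹P′⁻.

Let c_g be the lower left entry of a matrix in SL(2,ℂ) representing ρ(g). It vanishes exactly when g fixes ∞, and the same is true of c′_g. For all other g, put x_g = ρ(g)(∞), so that f(x_g) = x′_g. Then

$$\rho(g)^{-1}(z)=\text{const}-\frac1{c_g^2\,(z-x_g)} .$$

This map sends a half-plane at distance u from x_g to a disc of diameter 1/(|c_g|²u). Equality of radii therefore says

$$|c_g|^2(H^+-\operatorname{Im}x_g)=|c'_g|^2(H'^+-\operatorname{Im}x'_g), \tag{2}$$

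$$|c_g|^2(\operatorname{Im}x_g-H^-)=|c'_g|^2(\operatorname{Im}x'_g-H'^-).$$

Adding gives |c_g|²W = |c′_g|²W′. Apply this also to gτg⁻¹, whose lower left entry is ±c_g², to get |c_g|⁴W = |c′_g|⁴W′. Since W and W′ are positive, |c_g| = |c′_g| for every g.

Let O be the set of points x_g. By (2), Im f(x) − Im x is constant on O. The identity

$$|x_{g_1}-x_{g_2}|=\frac{|c_{g_1^{-1}g_2}|}{|c_{g_1}|\,|c_{g_2}|}$$

shows that f preserves distances on O. Moreover O + 1 = O and f(x+1) = f(x)+1. Since

$$2\operatorname{Re}(x-y)=|x+1-y|^2-|x-y|^2-1,$$

the difference Re f(x) − Re x is also constant on O.

Thus f agrees on O with a translation L. For each g, the Möbius maps ρ′(g) and Lρ(g)L⁻¹ agree on the infinite set L(O), so they are equal. Hence ρ′ = LρL⁻¹. ∎
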